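# A classification of the smooth discrete chain graph models

Claude

*Autonomous unpublished manuscript*

A chain graph can be interpreted through four block-recursive Markov properties. For categorical data, the models of type I (LWF) and type IV (multivariate regression) are known to be smooth, whereas for types II (AMP) and III only examples and sufficient conditions have been available. This paper determines all smooth models of these two types. The criteria are graphical and do not involve the numbers of levels of the variables. When they hold, the model has explicit global coordinates. When they fail, it is singular at every distribution of complete independence. Smoothness of type IV models is strengthened by showing that each of them is diffeomorphic to a Euclidean space. Their likelihood functions can nevertheless have arbitrarily many modes, even if all counts are positive.

## 1. Introduction

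A chain graph combines directed and undirected edges and encodes conditional independences among the random variables at its vertices. Each kind of edge has two common interpretations, which leads to four classes of models. In the terminology of Drton [6], these are:

- Type I: the Lauritzen–Wermuth–Frydenberg (LWF) models [15];
- Type II: the Andersson–Madigan–Perlman (AMP) models [1];
- Type III: the duals of the type II models;
- Type IV: the multivariate regression models.

The usual large-sample theory requires a model to be smooth, that is, a curved exponential family [7]. Discrete models of type I are smooth because of their log-linear structure. The main theorem of [6] is that discrete models of type IV are smooth as well. The same paper uses computer algebra to show that one graph on four binary variables has non-smooth models of types II and III. It conjectures that these two models remain non-smooth for all numbers of levels, and it asks for a characterization of the graphs whose models of type II or III are smooth.

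Later work has mostly supplied sufficient conditions. The type IV theorem was reproved with marginal log-linear parameters [17, 20] and extended to acyclic directed mixed graphs and nested Markov models [11, 12, 13]. General conditions for smoothness of conditional independence models appear in [9, 14, 20]. Closest to the present paper is the work of Nicolussi and Colombi [19], who identify a subclass of type II models that have a marginal log-linear parametrization and are therefore smooth. In the opposite direction, constraining one interaction in two different margins makes a Jacobian singular at the uniform distribution [4]. Colombi and Forcina [5] study such models and ways of repairing them. As they point out, however, a singular Jacobian does not by itself imply that the model has singularities. To our knowledge, no necessary and sufficient condition has been established for either type.

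Our main result, Theorem 4, gives such conditions. A type II model is smooth if and only if no vertex points to all the inner vertices of a chordless undirected path of length at least two while missing both of its ends. A type III model is smooth if and only if the vertices that lack a parent of their chain component have equal closed neighborhoods or lie sufficiently far apart (Definition 1). This solves the characterization problem of [6] and proves both conjectures made there. For type II, the sufficiency half overlaps with [19]. The new parts are the converse and a parametrization by the interior of a polytope.

After preparations in Sections 2 and 3, types II and III are treated in Sections 4 and 5. Section 6 returns to type IV. We show that every such model is diffeomorphic to a Euclidean space (Theorem 15) and that its likelihood function can be multimodal (Theorem 16), which answers a question raised in both [6] and [8]. Section 7 contains concluding remarks.

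## 2. Chain graphs and their Markov properties

### 2.1. Chain graphs

Let $G$ be a graph on a finite set $V$ in which two vertices are joined by at most one edge, either directed ($v\to w$) or undirected ($v-w$). It is a *chain graph* if no cycle containing a directed edge can be traversed without going against an arrow. Deleting the directed edges leaves connected components $\tau\in\mathscr T$, the *chain components*.

We write $\mathrm{pa}(v)=\{w: w\to v\}$ and $\mathrm{nb}(v)=\{w:w-v\}$. For $\sigma\subseteq\tau$, put
$$\mathrm{pa}(\sigma)=\bigcup_{v\in\sigma}\mathrm{pa}(v),\qquad \mathrm{Nb}(\sigma)=\sigma\cup\bigcup_{v\in\sigma}\mathrm{nb}(v),\qquad \mathrm{nb}(\sigma)=\mathrm{Nb}(\sigma)\setminus\sigma .$$
A non-empty set $\sigma\subseteq\tau$ is *complete* or *connected* if the induced subgraph $G_\sigma$ is. The families of complete and of connected subsets of $\tau$ are denoted by $\mathcal K(\tau)$ and $\mathcal C(\tau)$. Distances between vertices of $\tau$ are measured in $G_\tau$. Vertices $u,v\in\tau$ are *twins* if $\mathrm{Nb}(u)=\mathrm{Nb}(v)$. This is an equivalence relation, and distinct twins are adjacent.

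For fixed $\tau$ and $w\in\mathrm{pa}(\tau)$, the vertices that are not children of $w$ form the proper subset
$$N_w=\{v\in\tau: w\notin\mathrm{pa}(v)\}.$$

**Definition 1.** (i) A *one-parent biflag* consists of a chordless path $v_0-v_1-\cdots-v_k$ with $k\ge2$ and a vertex $w$ that is a parent of $v_1,\dots,v_{k-1}$ but of neither $v_0$ nor $v_k$.

(ii) The graph $G$ is *twin-separated* if both of the following hold in every chain component $\tau$:

- (T1) If $w\in\mathrm{pa}(\tau)$ and $u,v\in N_w$ are at distance at most three, then $u$ and $v$ are twins.
- (T2) If $w,w'\in\mathrm{pa}(\tau)$ are distinct and $u\in N_w$ is adjacent to $v\in N_{w'}$, then $u$ and $v$ are twins.

The configuration in (i) is one of the two forms of biflag that arise in the study of Markov equivalence in [1].

**Example 2.** Let $G_1$, $G_2$ and $G_3$ be obtained from the path $2-3-4$ by adding a vertex $1$ with the children $\{3\}$, $\{2\}$ and $\{2,4\}$, respectively. Let $G_4$ be the one-parent biflag with $k=4$. One-parent biflags occur in $G_1$ and $G_4$ only. The twin-separated graphs among the four are $G_3$ and $G_4$.

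### 2.2. Block-recursive Markov properties

The directed edges of $G$ induce an acyclic digraph $D$ on $\mathscr T$. Let $\mathrm{pa}_D(\tau)$ be the union of the parents of $\tau$ in $D$, and $\mathrm{nd}_D(\tau)$ the union of its non-descendants other than $\tau$. Following [6], we consider five families of statements, each ranging over all $\tau\in\mathscr T$ and $\sigma\subseteq\tau$:
$$
\begin{aligned}
&\text{(C1)} && \tau\perp\!\!\!\perp \mathrm{nd}_D(\tau)\setminus\mathrm{pa}_D(\tau)\mid \mathrm{pa}_D(\tau),\\
&\text{(C2a)} && \sigma\perp\!\!\!\perp\tau\setminus\mathrm{Nb}(\sigma)\mid \mathrm{pa}_D(\tau)\cup\mathrm{nb}(\sigma),\\
&\text{(C2b)} && \sigma\perp\!\!\!\perp\tau\setminus\mathrm{Nb}(\sigma)\mid \mathrm{pa}_D(\tau),\\
&\text{(C3a)} && \sigma\perp\!\!\!\perp\mathrm{pa}_D(\tau)\setminus\mathrm{pa}(\sigma)\mid\mathrm{pa}(\sigma)\cup\mathrm{nb}(\sigma),\\
&\text{(C3b)} && \sigma\perp\!\!\!\perp\mathrm{pa}_D(\tau)\setminus\mathrm{pa}(\sigma)\mid\mathrm{pa}(\sigma).
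\end{aligned}
$$

Let the variable $X_v$ take values in $[d_v]=\{1,\dots,d_v\}$, where $d_v\ge2$. For $\alpha\subseteq V$, let $\mathcal I_\alpha=\prod_{v\in\alpha}[d_v]$, and let $\Delta^o_\alpha$ be the set of positive distributions on $\mathcal I_\alpha$.

**Definition 3.** The models $\mathbf P_{\rm I}(G),\dots,\mathbf P_{\rm IV}(G)$ consist of the distributions in $\Delta^o_V$ that obey (C1) and, in addition,

- (C2a) and (C3a) for type I;
- (C2a) and (C3b) for type II;
- (C2b) and (C3a) for type III;
- (C2b) and (C3b) for type IV.

## 3. Smoothness of discrete models

A model is *smooth* if it is an embedded $C^\infty$-submanifold of $\Delta^o_V$. The *tangent cone* of a set $M$ at $p\in M$ consists of all limits of $(p_n-p)/t_n$ with $p_n\in M$ and $t_n\downarrow0$. We call $p$ a *singularity* if this cone is not a linear space. Near a singularity, $M$ is not even a $C^1$-submanifold. A *product distribution* is a positive distribution $r=\bigotimes_v r_v$ of completely independent variables. Product distributions belong to all four models.

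**Theorem 4.** *Let $G$ be a chain graph, and let the numbers of levels $d_v\geq 2$ be arbitrary.*

(i) *The model $\mathbf P_{\rm II}(G)$ is smooth if and only if $G$ has no one-parent biflag.*

(ii) *The model $\mathbf P_{\rm III}(G)$ is smooth if and only if $G$ is twin-separated.*

*If one of these models is not smooth, then every product distribution is a singularity of it.*

Part (i) follows from Theorem 7 and Proposition 8, and part (ii) from Theorem 11 and Proposition 14. Since types I and IV are always smooth, the theorem decides smoothness for every model in Definition 3.

**Example 2 (Cont.).** The graph $G_1$ is the one studied in [6]. Its models of types II and III are non-smooth for all $d_1,\dots,d_4$, as conjectured in Remarks 16 and 18 of that paper. Of these two types, only type II is smooth for $G_2$, both are smooth for $G_3$, and only type III is smooth for $G_4$.

We first reduce the problem to a single chain component. Fix $\tau$ and write $\Pi=\mathrm{pa}(\tau)$. A *kernel* is a family $K=(K_y\mid y\in\mathcal I_\Pi)$ of distributions in $\Delta^o_\tau$. We write $y\sim_w y'$ if $y$ and $y'$ agree outside the coordinate $w$. Let $\mathbf U(\tau)$ and $\mathbf B(\tau)$ be the sets of distributions in $\Delta^o_\tau$ that obey (C2a) and (C2b), respectively, with $\mathrm{pa}_D(\tau)$ omitted. Under a distribution in $\mathbf B(\tau)$, disjoint sets with no edges between them are mutually independent.

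Consider the following conditions, required for all $w\in\Pi$ and $y\sim_wy'$:
$$K_y(x_\sigma\mid x_{\mathrm{nb}(\sigma)})=K_{y'}(x_\sigma\mid x_{\mathrm{nb}(\sigma)})\qquad\text{for all }\sigma\subseteq N_w,\tag{3.1}$$
$$K_y(x_{N_w})=K_{y'}(x_{N_w}).\tag{3.2}$$
Let $\mathbf M_{\rm II}(\tau)$ be the set of kernels with values in $\mathbf U(\tau)$ that satisfy (3.2). Let $\mathbf M_{\rm III}(\tau)$ and $\mathbf M_{\rm IV}(\tau)$ be the sets of kernels with values in $\mathbf B(\tau)$ that satisfy (3.1) and (3.2), respectively.

**Lemma 5.** *The map*
$$(K^\tau\mid\tau\in\mathscr T)\mapsto p,\qquad p(x)=\prod_{\tau\in\mathscr T}K^\tau_{x_{\mathrm{pa}(\tau)}}(x_\tau),\tag{3.3}$$
*embeds the product of the spaces of all kernels into $\Delta_V^o$. For each of the types II, III and IV, it carries $\prod_\tau\mathbf M(\tau)$ onto $\mathbf P(G)$. If all $\mathbf M(\tau)$ are smooth, then so is $\mathbf P(G)$. If some $K^\tau$ is a singularity of $\mathbf M(\tau)$, then $p$ is a singularity of $\mathbf P(G)$.*

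**Proof.** The map is polynomial, and forming conditional distributions gives a smooth left inverse. Hence it is an embedding, and its differential identifies tangent cones.

Condition (C1) is equivalent to $p(x)=\prod_\tau p(x_\tau\mid x_{\mathrm{pa}_D(\tau)})$; see [15]. Either version of (C3), applied with $\sigma=\tau$, says that the factor for $\tau$ depends on $x_{\mathrm{pa}_D(\tau)}$ only through $x_\Pi$. Conditions (C2a) and (C2b) then say that the resulting kernel has values in $\mathbf U(\tau)$ and $\mathbf B(\tau)$. A function of $y$ depends only on $y_{\mathrm{pa}(\sigma)}$ if and only if it is invariant under $\sim_w$ for each $w$ with $\sigma\subseteq N_w$. Thus (C3a) and (C3b) become (3.1) and (3.2).

Finally, intersecting the tangent cone of a product with the coordinate subspace of one factor gives the tangent cone of that factor. If the former is linear, so is the latter. □

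For $p\in\Delta^o_\tau$ and $\varnothing\ne\alpha\subseteq\tau$, the *Möbius parameter* $q_\alpha(p)$ is the vector of marginal probabilities $p(j_\alpha)$ with $j_\alpha\in\prod_{v\in\alpha}[d_v-1]$. Its length is
$$e(\alpha)=\prod_{v\in\alpha}(d_v-1).$$
We will use three known facts.

**Lemma 6.** (i) *For $\sigma\subseteq\tau$, the marginal distribution $p_\sigma$ and the vector $(q_\alpha\mid\varnothing\neq\alpha\subseteq\sigma)$ are affine functions of each other.*

(ii) *A distribution $p\in\Delta_\tau^o$ lies in $\mathbf B(\tau)$ if and only if each $q_\alpha$ is the tensor product of the $q_\gamma$ over the connected components $\gamma$ of $G_\alpha$. In particular, $\mathbf B(\tau)$ is smooth, and $(q_\alpha\mid\alpha\in\mathcal C(\tau))$ maps it diffeomorphically onto an open set.*

(iii) *The set $\mathbf U(\tau)$ consists of the positive distributions that factor over complete sets. It is smooth, and $(q_\alpha\mid\alpha\in\mathcal K(\tau))$ maps it diffeomorphically onto the interior of a full-dimensional polytope. The same holds for any undirected graph in place of $G_\tau$.*

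Parts (i) and (ii) are in [6], Lemma 7 and Theorem 8; see also [8]. Part (iii) combines the Hammersley–Clifford theorem [15] with the mean parametrization of a regular exponential family [3], applied to the minimal sufficient statistic formed by the indicators $1\{x_\alpha=j_\alpha\}$.

To find singularities we perturb a product distribution one interaction at a time, a device also used in [10]. Let $r$ be a product distribution on $\mathcal I_\tau$, and let $\mathbb E$ denote expectation under $r$. Let $H_\alpha$ be the space of functions of $x_\alpha$ that have mean zero in each argument separately. Then $\dim H_\alpha=e(\alpha)$, and the functions of $x_\sigma$ form the orthogonal sum $\bigoplus_{\alpha\subseteq\sigma}H_\alpha$. Choose $f_v\in H_{\{v\}}$ with $\mathbb Ef_v^2=1$, and put
$$f_\alpha=\prod_{v\in\alpha}f_v,\qquad g_w(y)=1\{y_w=1\}.$$
A family $h=(h_y\mid y\in\mathcal I_\Pi)$ of functions on $\mathcal I_\tau$ is *tangent* to $\mathbf M(\tau)$ if there are $K^n\in\mathbf M(\tau)$ and $t_n\downarrow0$ with
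$$K^n_y=r\cdot\bigl(1+t_nh_y+o(t_n)\bigr)\qquad\text{for all }y.\tag{3.4}$$
The constant kernel $r$ is a singularity as soon as some sum of tangent families fails to be tangent.

## 4. Discrete models of type II (AMP)

Let $\mathbf P^*_{\rm II}(G)$ be the set of positive distributions that obey (C1), (C2a) and those statements in (C3b) for which $\sigma$ is complete. This model contains $\mathbf P_{\rm II}(G)$.

**Theorem 7.** (i) *For every chain graph $G$, the model $\mathbf P^*_{\rm II}(G)$ is smooth. The probabilities $p(j_\alpha\mid x_{\mathrm{pa}(\alpha)})$, for complete sets $\alpha$ and $j_\alpha\in\prod_{v\in\alpha}[d_v-1]$, map it diffeomorphically onto the interior of a polytope of dimension*
$$\sum_{\tau\in\mathscr T}\ \sum_{\alpha\in\mathcal K(\tau)}e(\alpha)\prod_{w\in\mathrm{pa}(\alpha)}d_w.\tag{4.1}$$

(ii) *If $G$ has no one-parent biflag, then $\mathbf P_{\rm II}(G)=\mathbf P^*_{\rm II}(G)$.*

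**Proof.** (i) Subsets of complete sets are complete. By Lemma 6(i), the retained part of (C3b) therefore says that for each $\alpha\in\mathcal K(\tau)$, the parameter $q_\alpha$ of $p(x_\tau\mid x_{\mathrm{pa}_D(\tau)})$ depends only on $x_{\mathrm{pa}(\alpha)}$. By Lemma 6(iii), these parameters determine the conditional distribution, which thus depends only on $x_\Pi$. Hence $\mathbf P_{\rm II}^*(G)$ is the image under (3.3) of the product of the sets
$$\mathbf M^*(\tau)=\{K\in\mathbf U(\tau)^{\mathcal I_\Pi}: q_\alpha(K_y)\text{ depends only on }y_{\mathrm{pa}(\alpha)}\text{ for all }\alpha\in\mathcal K(\tau)\}.$$
In Möbius coordinates, $\mathbf U(\tau)^{\mathcal I_\Pi}$ is the interior of a polytope. The set $\mathbf M^*(\tau)$ is its intersection with a linear space whose dimension is the inner sum in (4.1). The intersection is non-empty because it contains the constant kernels. This proves (i).

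(ii) We use the collapsibility argument of Asmussen and Edwards [2]. Fix $\tau$ and $w\in\Pi$, and let $\gamma$ be a connected component of $G_{\tau\setminus N_w}$. Then $\mathrm{nb}(\gamma)\subseteq N_w$. Any two vertices of $\mathrm{nb}(\gamma)$ are adjacent. Otherwise, a shortest path between them with inner vertices in $\gamma$ would be chordless and would form a one-parent biflag with $w$.

Write a distribution in $\mathbf U(\tau)$ as a product over complete sets. A complete set that is not contained in $N_w$ meets exactly one component $\gamma$ and lies in $\mathrm{Nb}(\gamma)$. Summation over $x_\gamma$ replaces the factors meeting $\gamma$ by one function of $x_{\mathrm{nb}(\gamma)}$. The marginal on $N_w$ therefore factors over the complete subsets of $N_w$. By Lemma 6(iii) for $G_{N_w}$, it is determined by the $q_\alpha$ with $\alpha\subseteq N_w$ complete.

If $K\in\mathbf M^*(\tau)$ and $y\sim_wy'$, these parameters agree for $K_y$ and $K_{y'}$, since $w\notin\mathrm{pa}(\alpha)$. Thus (3.2) holds. □

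The converse rests on an expansion of the kind known in statistical mechanics as a high-temperature expansion. A biflag whose path has $k$ edges produces an obstruction of order $k$.

**Proposition 8.** *If $G$ has a one-parent biflag, then every product distribution is a singularity of $\mathbf P_{\rm II}(G)$.*

**Proof.** Choose a one-parent biflag with $k$ minimal. Let $w$ be its parent and $a=v_0,\dots,v_k=b$ its path, which lies in some chain component $\tau$. Put $N=N_w$ and $C=\tau\setminus N$. Every undirected path from $a$ to $b$ with inner vertices in $C$ has at least $k$ edges, because a shortest such path forms a one-parent biflag with $w$.

Each edge $\varepsilon_i=\{v_{i-1},v_i\}$ meets $C$. For small $t$, the kernel $r(1+tg_wf_{\varepsilon_i})$ has values in $\mathbf U(\tau)$, depends on $y$ only through $y_w$, and has the constant marginal $r_N$ on $N$. It thus belongs to $\mathbf M_{\rm II}(\tau)$, and $g_wf_{\varepsilon_i}$ is tangent. By Lemma 5, it suffices to show that $g_w\varphi$ is not tangent, where $\varphi=\sum_{i=1}^k f_{\varepsilon_i}$.

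Every $p\in\mathbf U(\tau)$ is proportional to $r\exp(\sum_{\alpha\in\mathcal K(\tau)}\theta_\alpha)$, where $\theta_\alpha$ is the component of $\log(p/r)$ in $H_\alpha$. For $\theta\in\bigoplus_{\alpha\in\mathcal K(\tau)}H_\alpha$, define
$$Z_\theta(x_N)=\sum_{x_C}r(x_C)\exp\Bigl(\sum_{\alpha}\theta_\alpha(x_\alpha)\Bigr),\qquad F(\theta)=\mathbb E[f_af_b\log Z_\theta].$$
The function $F$ is analytic. Since $Z_\theta$ is proportional to $p_N/r_N$ and $\mathbb E f_af_b=0$, we have
$$F(\theta)=\mathbb E[f_af_b\log(p_N/r_N)].\tag{4.2}$$

We claim that the Taylor series of $F$ at zero has no terms of degree less than $k$. Let $\mathcal A\subseteq\mathcal K(\tau)$ have fewer than $k$ members, and suppose that $\theta_\alpha=0$ for $\alpha\notin\mathcal A$. Join two vertices of $C\cup\{a,b\}$ if some member of $\mathcal A$ contains both. This gives a subgraph of $G_\tau$. If it connected $a$ to $b$, then a shortest connecting path would have at least $k$ edges. Two of them would lie in the same member of $\mathcal A$, which would provide a shortcut.

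Hence $C\cup\{a,b\}$ splits into a part containing $a$ and a part containing $b$ such that no member of $\mathcal A$ meets both. It follows that $Z_\theta$ is the product of a factor free of $x_b$ and a factor free of $x_a$, so $F(\theta)=0$. A monomial of degree less than $k$ in coordinates on the spaces $H_\alpha$ involves fewer than $k$ sets $\alpha$. Its coefficient therefore vanishes, which proves the claim.

Let $F_k$ be the homogeneous part of $F$ of degree $k$. By the claim,
$$\theta^n=t_n\psi+o(t_n)\quad\Longrightarrow\quad t_n^{-k}F(\theta^n)\to F_k(\psi).\tag{4.3}$$
To evaluate $F_k(\varphi)$, take $p=r\prod_{i=1}^k(1+tf_{\varepsilon_i})$ for small $t$ and expand the product. Each non-empty proper subset of the edges covers some inner vertex of the path exactly once, so its term vanishes on summation over $x_C$. This gives
$$p_N/r_N=1+t^kf_af_b .$$
In particular, $p$ sums to one and lies in $\mathbf U(\tau)$. Its parameter is $\theta=t\varphi+O(t^2)$. Now (4.2) and (4.3) yield $F_k(\varphi)=1$.

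Suppose that (3.4) holds with $h=g_w\varphi$. Choose $y\sim_wy'$ with $y_w=1$ and $y'_w=2$. The parameters of $K^n_y$ and $K^n_{y'}$ are $t_n\varphi+o(t_n)$ and $o(t_n)$. By (4.3), the corresponding values of $t_n^{-k}F$ tend to $1$ and $0$. By (3.2) and (4.2), these values are equal for every $n$, a contradiction. □

**Corollary 9.** *The model $\mathbf P^*_{\rm II}(G)$ has the least dimension among all smooth models containing $\mathbf P_{\rm II}(G)$. The two models coincide if and only if $\mathbf P_{\rm II}(G)$ is smooth.*

**Proof.** Let $\alpha\in\mathcal K(\tau)$ and $\psi\in H_\alpha$, and let $g$ be a function of $y_{\mathrm{pa}(\alpha)}$. For small $t$, the kernel $r(1+tg\psi)$ has values in $\mathbf U(\tau)$. It also satisfies (3.2): if $\alpha\subseteq N_w$, then $g$ is free of $y_w$, and otherwise the marginal on $N_w$ is that of $r$. The tangent cone of $\mathbf P_{\rm II}(G)$ at a product distribution thus spans a space of dimension at least (4.1). This proves the first claim. The second follows from Theorem 7 and Proposition 8. □

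**Example 2 (Cont.).** Passing from $\mathbf P_{\rm II}(G_1)$ to $\mathbf P^*_{\rm II}(G_1)$ replaces $1\perp\!\!\!\perp\{2,4\}$ by $1\perp\!\!\!\perp2$ and $1\perp\!\!\!\perp4$. Smoothness of this particular model is noted at the end of [6]. Theorem 7(i) extends that observation to all chain graphs.

## 5. Discrete models of type III

### 5.1. Smooth models

Suppose that $G$ is twin-separated. Fix $\tau$ and let $R=\bigcup_{w\in\Pi}N_w$. By (T1) and (T2), adjacent vertices of $R$ are twins. Each connected component $S$ of $G_R$ is therefore complete and satisfies
$$\mathrm{Nb}(v)=\mathrm{Nb}(S)\quad\text{for all }v\in S,\qquad \mathrm{nb}(S)\cap R=\varnothing.\tag{5.1}$$
Call $\alpha\subseteq\tau$ *anchored* at $S$ if $\alpha\cap S\ne\varnothing$ and $\alpha\subseteq\mathrm{Nb}(S)$. By (5.1), such a set is connected and has $\alpha\cap R\subseteq S$. In particular, it determines $S$.

For $p\in\Delta^o_\tau$ and $\alpha$ anchored at $S$, let $\lambda_\alpha(p)$ be the component of $\log p_{\mathrm{Nb}(S)}$ in $H_\alpha$, where we take $r$ uniform. These are marginal log-linear parameters in the sense of [4]. For $\varnothing\neq\sigma\subseteq S$,
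$$p(x_\sigma\mid x_{\mathrm{Nb}(S)\setminus\sigma})\ \propto\ \exp\Bigl(\sum_{\alpha\subseteq\mathrm{Nb}(S):\,\alpha\cap\sigma\ne\varnothing}\lambda_\alpha(x_\alpha)\Bigr),\tag{5.2}$$
with normalization over $x_\sigma$. Conversely, this conditional distribution determines the $\lambda_\alpha$ appearing in (5.2), because its logarithm differs from $\log p_{\mathrm{Nb}(S)}$ by a function of $x_{\mathrm{Nb}(S)\setminus\sigma}$.

For $\alpha\in\mathcal C(\tau)$, define $\eta_\alpha=\lambda_\alpha$ if $\alpha$ is anchored and $\eta_\alpha=q_\alpha$ otherwise. Exchanging parameters by way of a conditional distribution, as in the next proof, is also a technique of [9].

**Lemma 10.** *The map $\eta=(\eta_\alpha\mid\alpha\in\mathcal C(\tau))$ is a diffeomorphism from $\mathbf B(\tau)$ onto an open set.*

**Proof.** We recover $(q_\alpha\mid\alpha\in\mathcal C(\tau))$ from $\eta$. Only anchored sets need attention, so fix a component $S$. No subset of $\mathrm{nb}(S)$ is anchored. By Lemma 6(i) and (ii), $p_{\mathrm{nb}(S)}$ is thus a polynomial function of $\eta(p)$. Multiplication by (5.2) with $\sigma=S$ gives $p_{\mathrm{Nb}(S)}$, and hence $q_\alpha$ for all $\alpha$ anchored at $S$.

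These formulas define a smooth map $\Psi$ on the entire target space of $\eta$, and $\Psi\circ\eta$ is the diffeomorphism of Lemma 6(ii). So $\eta$ is an injective immersion. Its domain and target both have dimension $\sum_{\alpha\in\mathcal C(\tau)}e(\alpha)$, and the claim follows. □

For $\alpha\in\mathcal C(\tau)$, let
$$\pi(\alpha)=\bigcap_{v\in\alpha:\ \alpha\subseteq\mathrm{Nb}(v)}\mathrm{pa}(v),$$
where an empty intersection is understood as $\mathrm{pa}(\tau)$.

**Theorem 11.** *Let $G$ be twin-separated. A kernel $K$ with values in $\mathbf B(\tau)$ belongs to $\mathbf M_{\rm III}(\tau)$ if and only if $\eta_\alpha(K_y)$ depends only on $y_{\pi(\alpha)}$ for every $\alpha\in\mathcal C(\tau)$. Consequently, $\mathbf P_{\rm III}(G)$ is smooth of dimension*
$$\sum_{\tau\in\mathscr T}\ \sum_{\alpha\in\mathcal C(\tau)}e(\alpha)\prod_{w\in\pi(\alpha)}d_w.\tag{5.3}$$

**Proof.** Vertices outside $R$ have $\mathrm{pa}(v)=\Pi$. Hence $\pi(\alpha)=\Pi$ if $\alpha$ is not anchored. If $\alpha$ is anchored, then $w\in\Pi$ lies outside $\pi(\alpha)$ exactly when $\alpha$ meets $N_w$. The stated condition is therefore
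$$\lambda_\alpha(K_y)=\lambda_\alpha(K_{y'})\quad\text{whenever }y\sim_wy'\text{ and }\alpha\text{ is anchored and meets }N_w.\tag{5.4}$$
Condition (3.1) implies (5.4), as one sees by applying it with $\sigma=\{v\}$ for some $v\in\alpha\cap N_w$ and using the remark after (5.2).

Conversely, assume (5.4) and let $\sigma\subseteq N_w$. Let $S_1,\dots,S_m$ be the components of $G_R$ that meet $\sigma$, and put $\sigma_i=\sigma\cap S_i$. Vertices from different sets $\sigma_i$ are not adjacent and hence not twins. By (T1), their distance is at least four. The sets $\mathrm{Nb}(\sigma_i)=\mathrm{Nb}(S_i)$ are thus disjoint, with no edges between them. They are mutually independent under $K_y$, so
$$K_y(x_\sigma\mid x_{\mathrm{nb}(\sigma)})=\prod_{i=1}^mK_y(x_{\sigma_i}\mid x_{\mathrm{Nb}(S_i)\setminus\sigma_i}).$$
By (5.2) and (5.4), each factor is invariant under $\sim_w$. This proves (3.1).

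By Lemma 10, $\eta$ identifies $\mathbf B(\tau)^{\mathcal I_\Pi}$ with an open set. It identifies $\mathbf M_{\rm III}(\tau)$ with the non-empty intersection of this set and a linear space whose dimension is the inner sum in (5.3). Lemma 5 completes the proof. □

### 5.2. Non-smooth models

Now let $G$ and the product distribution $r$ be arbitrary. Tangency refers to $\mathbf M_{\rm III}(\tau)$.

**Lemma 12.** *Let $\alpha\in\mathcal C(\tau)$ and $w\in\Pi$. The constant family $f_\alpha$ is tangent. The family $g_wf_\alpha$ is tangent if $\alpha\cap N_w=\varnothing$ or $\alpha\not\subseteq\mathrm{Nb}(N_w)$.*

**Proof.** For small $t$, the distribution $p=r(1+tf_\alpha)$ has the same marginal as $r$ on every set that does not contain $\alpha$. If $\sigma\cup(\tau\setminus\mathrm{Nb}(\sigma))$ contains the connected set $\alpha$, then one of its two parts does. In either case the two parts are independent under $p$. So $p\in\mathbf B(\tau)$, which gives the first claim.

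For the second, let $\sigma\subseteq N_w$. By assumption, either $\alpha\not\subseteq\mathrm{Nb}(\sigma)$ or $\alpha\subseteq\mathrm{nb}(\sigma)$. In both cases $p(x_\sigma\mid x_{\mathrm{nb}(\sigma)})=r(x_\sigma)$. Hence the kernel $r(1+tg_wf_\alpha)$ satisfies (3.1). □

**Lemma 13.** *Suppose that $K^n\in\mathbf M_{\rm III}(\tau)$ satisfies (3.4), and let $\mu^n_\alpha(y)$ be the mean of $f_\alpha$ under $K^n_y$. Let $\sigma\subseteq N_w$ and $y\sim_wy'$. If $\alpha\subseteq\mathrm{Nb}(\sigma)$ meets $\sigma$, then*
$$\lim_{n\to\infty}\frac{\mu_\alpha^n(y)-\mu^n_\alpha(y')}{t_n^2}=\mathbb E\bigl[\mathbb E(h_y-h_{y'}\mid X_{\mathrm{nb}(\sigma)})\,f_\alpha h_y\bigr].\tag{5.5}$$

**Proof.** Put $\nu=\mathrm{nb}(\sigma)$. By (3.1), the conditional mean $m_n(x_\nu)$ of $f_\alpha$ given $x_\nu$ is the same under $K^n_y$ and $K^n_{y'}$. Hence
$$\mu_\alpha^n(y)-\mu^n_\alpha(y')=\sum_{x_\nu}\bigl[K^n_y(x_\nu)-K^n_{y'}(x_\nu)\bigr]m_n(x_\nu).$$
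The bracket equals $t_nr(x_\nu)\,\mathbb E(h_y-h_{y'}\mid x_\nu)+o(t_n)$. Since $\alpha$ meets $\sigma$, we have $\mathbb E(f_\alpha\mid x_\nu)=0$, and thus $m_n(x_\nu)=t_n\mathbb E(f_\alpha h_y\mid x_\nu)+o(t_n)$. Multiplying and summing gives (5.5). □

**Proposition 14.** *If $G$ is not twin-separated, then every product distribution is a singularity of $\mathbf P_{\rm III}(G)$.*

**Proof.** Let $\tau$ violate (T1) or (T2). We describe four configurations and show that one of them must occur. For each, we give a sum $h$ of two families that are tangent by Lemma 12, and we derive a contradiction from (3.4). By Lemma 5, this suffices. In Cases 1–3, take $y\sim_wy'$ with $y_w=1$ and $y'_w=2$.

*Case 1: distinct non-adjacent vertices $u,v\in N_w$ have a common neighbor $c\notin N_w$.* Let $h=g_wf_c+f_uf_vf_c$. With $\sigma=\alpha=\{u,v\}$, the right-hand side of (5.5) is
$$\mathbb E[f_c\cdot f_uf_v\cdot(f_c+f_uf_vf_c)]=1.\tag{5.6}$$
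But $X_u$ and $X_v$ are independent under $K^n_y$ and $K^n_{y'}$. Their scores have means $\mu^n_u=o(t_n)$ and $\mu^n_v=O(t_n)$. So $\mu_\alpha^n=o(t_n^2)$ at both $y$ and $y'$, and the left-hand side of (5.5) is $0$.

*Case 2: vertices $u,v\in N_w$ at distance three are joined by a path $u-c-c'-v$ with $c,c'\notin N_w$.* Let $h=g_wf_cf_{c'}+f_uf_c$. With $\sigma=\{u,v\}$ and $\alpha=\{u,c'\}$, the right-hand side of (5.5) is
$$\mathbb E[f_cf_{c'}\cdot f_uf_{c'}\cdot(f_cf_{c'}+f_uf_c)]=1.$$
Since $u$ and $c'$ are not adjacent and $\mu^n_u=o(t_n)$, the left-hand side is $0$, as in Case 1.

*Case 3: vertices $u,v\in N_w$ are adjacent, and some $c\notin N_w$ is a neighbor of $u$ but not of $v$.* Let $h=g_wf_c+f_uf_vf_c$ and $\alpha=\{u,v\}$. With $\sigma=\{u\}$, the limit in (5.5) is $1$ by (5.6). With $\sigma=\{v\}$, the same limit is $0$, because $\mathbb E(f_c\mid X_{\mathrm{nb}(v)})=0$.

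Suppose that none of these cases occurs for any $w\in\Pi$. We check that (T1) holds. Let $S$ be a connected component of $G_{N_w}$. The set $\mathrm{nb}(S)$ is disjoint from $N_w$, and it is non-empty because $G_\tau$ is connected and $N_w\ne\tau$. As Case 3 does not occur, every vertex of $S$ is adjacent to all of $\mathrm{nb}(S)$. As Case 1 does not occur, $S$ is then complete. Hence the vertices of $S$ are twins.

Now suppose that $u$ and $v$ lie in different components of $G_{N_w}$ and have distance two or three. An inner vertex of a shortest path between them cannot lie in $N_w$, since it would be a twin of $u$ or of $v$ and could be skipped. This puts us in Case 1 or Case 2, which is excluded. So (T1) holds, and only a violation of (T2) remains.

*Case 4: (T1) holds, and there are adjacent vertices $u\in N_w$ and $v\in N_{w'}$, with $w\ne w'$, that are not twins.* By symmetry, we may choose $c\in\mathrm{Nb}(u)\setminus\mathrm{Nb}(v)$. Then $c$ is a neighbor but not a twin of $u$, so $c\notin N_w$ by (T1). Moreover, $c\notin\mathrm{Nb}(N_{w'})$. Indeed, a vertex $z\in N_{w'}$ with $c\in\mathrm{Nb}(z)$ would be within distance three of $v$ without being its twin. By Lemma 12, both summands of
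$$h=g_wf_c+g_{w'}f_uf_vf_c$$
are tangent.

For $i,j\in\{1,2\}$, let $y^{ij}$ have $y_w=i$ and $y_{w'}=j$, with all other coordinates fixed. Put $\alpha=\{u,v\}$ and
$$\delta_n=\mu^n_\alpha(y^{11})-\mu^n_\alpha(y^{21})-\mu^n_\alpha(y^{12})+\mu^n_\alpha(y^{22}).$$
Apply (5.5) with $\sigma=\{u\}\subseteq N_w$ to the pairs $(y^{11},y^{21})$ and $(y^{12},y^{22})$. The first limit is $1$ by (5.6), and the second is $\mathbb E[f_c^2f_uf_v]=0$. Thus $\delta_n/t_n^2\to1$. Next apply (5.5) with $\sigma=\{v\}\subseteq N_{w'}$ to the pairs $(y^{11},y^{12})$ and $(y^{21},y^{22})$. Both limits vanish because $\mathbb E(f_uf_vf_c\mid X_{\mathrm{nb}(v)})=0$. Thus $\delta_n/t_n^2\to0$, a contradiction. □

## 6. Global structure and likelihood inference in models of type IV

The Möbius parameters of a type IV model range over a set cut out by nonlinear inequalities [6]. Variation-independent parametrizations are known for special classes of graphs [11, 16]. The next result sharpens [6], Corollary 10, by showing that a smooth variation-independent parametrization exists for every graph.

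**Theorem 15.** *For every chain graph $G$, the model $\mathbf P_{\rm IV}(G)$ is diffeomorphic to a Euclidean space.*

**Proof.** By Lemma 5, it is enough to treat $\mathbf M=\mathbf M_{\rm IV}(\tau)$. This set is closed in the space of kernels, and it is a manifold by [6], Theorem 8. Let $r$ be uniform, write $\rho_y=K_y/r$, and define
$$\Lambda(K)=-\sum_{y\in\mathcal I_\Pi}\mathbb E\log\rho_y .$$
This function tends to infinity when an entry of $K$ tends to zero, so its sublevel sets in $\mathbf M$ are compact. On the space of all kernels it has a minimum with positive definite Hessian at the constant kernel $r$. The same is therefore true on $\mathbf M$.

We show that there is no other critical point. For $v\in\tau$, let $\mathbb E_v$ denote averaging over $x_v$. Replacing $X_v$ by an independent uniform variable with probability $s$ changes $\rho_y$ into $(1-s)\rho_y+s\,\mathbb E_v\rho_y$. This operation preserves marginal independences and condition (3.2), so it defines a curve in $\mathbf M$. The derivative of $\Lambda$ along the curve at $s=0$ is
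$$\sum_y\Bigl(1-\mathbb E\bigl[\mathbb E_v(\rho_y)\,\mathbb E_v(1/\rho_y)\bigr]\Bigr).$$
By the Cauchy–Schwarz inequality, this is negative unless every $\rho_y$ is free of $x_v$. At a critical point the derivative vanishes for all $v$, and so $K=r$.

By the Morse lemma, a small sublevel set of $\Lambda$ is a closed ball. Since all sublevel sets are compact and there are no further critical points, the gradient flow identifies the rest of $\mathbf M$ with an open collar attached to the boundary of this ball; see [18], Sections 2 and 3. Hence $\mathbf M$ is diffeomorphic to a Euclidean space. □

Given counts $n(x)$, the log-likelihood function is $\ell(p)=\sum_xn(x)\log p(x)$. For positive counts, it is unimodal on $\mathbf P_{\rm IV}(G)$ if all chain components are complete [6]. Whether it can ever be multimodal was left open in [6], Section 4. The same question is posed in [8], Section 4, for binary bi-directed graph models, which are the type IV models of graphs without directed edges. The following example settles both questions.

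Let $G$ be the undirected graph on nine vertices formed by the triangles $\{A_1,A_2,C\}$ and $\{B_1,B_2,C\}$ and the pendant edges $S_i-A_i$ and $T_i-B_i$ for $i=1,2$. We identify vertices with variables. The components of $Z=(A_1,A_2,B_1,B_2,C)$ take values in $\mathbb Z/m\mathbb Z$, and those of $Y=(S_1,T_1,S_2,T_2)$ in $\{0,1\}$. For $m=2$, all variables are binary.

**Theorem 16.** *For every $m\ge2$, there are positive counts for which the set of global maximizers of $\ell$ on $\mathbf P_{\rm IV}(G)$ has at least $m$ connected components.*

**Proof.** Put $y^0=(0,0,0,0)$, $y^1=(0,0,1,1)$, $y^2=(1,1,0,0)$ and
$$W=\{z: a_1=a_2,\ b_1=b_2,\ c=a_1+b_1\}.$$
Assign the count $L+1$ to each cell in $W\times\{y^1,y^2\}$ and the count $1$ to every other cell. Then $\ell=L\ell_1+\ell_0$, where $\ell_1$ is the sum of $\log p$ over $W\times\{y^1,y^2\}$ and $\ell_0\le0$ is the sum over all cells. Maximizers exist because the counts are positive and the model is closed in the open simplex.

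We first examine maximizers for large $L$. Let $p^*$ be the distribution under which $Y$ is uniform, $Z$ is uniform on $W$, and $Y$ and $Z$ are independent. It obeys (C2b), since $(A_1,A_2)$ and $(B_1,B_2)$ are independent. Adding a little independent noise to each variable shows that $p^*$ is a limit of points of $\mathbf P_{\rm IV}(G)$.

Let $\bar p$ be a limit of maximizers $\hat p_L$ along a sequence $L\to\infty$. Then $\bar p$ obeys (C2b). For each fixed $p\in\mathbf P_{\rm IV}(G)$,
$$\ell_1(\hat p_L)\ge\ell(\hat p_L)/L\ge\ell_1(p)+\ell_0(p)/L .$$
Letting $L\to\infty$ and then $p\to p^*$ gives $\ell_1(\bar p)\ge\ell_1(p^*)$. On the other hand,
$$\ell_1(\bar p)=m^2\log\bigl[\bar p(y^1)\bar p(y^2)\bigr]+\sum_{i=1}^2\sum_{z\in W}\log\bar p(z\mid y^i).$$
The four components of $Y$ are mutually independent, so $\bar p(y^1)\bar p(y^2)\le4^{-4}$, with equality only if $Y$ is uniform. Each inner sum is maximal only if $\bar p(\cdot\mid y^i)$ is uniform on $W$. As $p^*$ attains all these bounds, so does $\bar p$.

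Under $\bar p$, the set $\{A_1,B_1,C,S_1,T_1\}$ is independent of $\{S_2,T_2\}$. Hence $(A_1,B_1,C)$ has the same law given $Y=y^0$ as given $Y=y^1$. Likewise, $(A_2,B_2,C)$ has the same law given $Y=y^0$ as given $Y=y^2$. Given $Y=y^0$, we thus have $A_1+B_1=C=A_2+B_2$ almost surely, and therefore
$$A_1-A_2=B_2-B_1 .$$
The two sides are also conditionally independent, because $\{A_1,A_2,S_1,S_2\}$ is independent of $\{B_1,B_2,T_1,T_2\}$. So $A_1-A_2$ is constant given $Y=y^0$.

Since $\bar p(y^0)=1/16$, compactness now shows that for all sufficiently large $L$, every maximizer $\hat p$ has a unique residue $\kappa(\hat p)$ with
$$\hat p\bigl(A_1-A_2=\kappa(\hat p)\mid Y=y^0\bigr)>1/2 .$$
Fix such an $L$. The function $\kappa$ is locally constant on the set of maximizers, and it remains to show that it takes all $m$ values.

Consider the permutation of the cells that fixes $C$ and $Y$ and acts by
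$$(A_1,A_2,B_1,B_2)\mapsto(A_1+1-S_1,\ A_2+S_2,\ B_1-1+T_1,\ B_2-T_2).$$
It preserves $W\times\{y^1,y^2\}$ and hence the counts. It also preserves the model. To see this, take two disjoint vertex sets with no edges between them, and add to each the pendant neighbors of its members. The enlarged sets are still disjoint with no edges between them, and they determine the transformed variables of the original sets.

The permutation therefore maps maximizers to maximizers. On the event $Y=y^0$ it increases $A_1-A_2$ by one, so it increases $\kappa$ by one. □

## 7. Discussion

Together with the known results for types I and IV, Theorem 4 shows that smoothness of a discrete chain graph model depends only on the graph and the type. It also shows that the question is decided at a single point: a model is smooth if and only if its tangent cone at the uniform distribution is linear. For smooth models, formulas (4.1) and (5.3) supply the dimensions needed for likelihood ratio tests and information criteria. For non-smooth models, the limiting distribution of the goodness-of-fit statistic under complete independence is governed by a nonlinear cone [7]. For type II, one can avoid this by fitting $\mathbf P^*_{\rm II}(G)$. Unlike the context-specific repairs of [5], this model is defined by ordinary conditional independences, and by Corollary 9 no smooth enlargement has fewer parameters.

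Some questions remain. We have not determined the entire singular locus of the non-smooth models, which the computations in [6] show to be sensitive to the numbers of levels. The diffeomorphism in Theorem 15 comes from a gradient flow, and a version with interpretable coordinates would be useful. Finally, Theorems 7 and 15 show that all smooth models of types II and IV are diffeomorphic to Euclidean spaces. We do not know whether this is also true for type III.
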